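# A classification of the Hopf ideals generated by identities between Green's functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Suijlekom proved that the Slavnov–Taylor identities generate a Hopf ideal $I$ in the Connes–Kreimer Hopf algebra. We determine all Hopf ideals generated by formal identities between Green's functions and couplings, for connected theories with any finite number of couplings. The nonzero ones come from involutive distributions, have explicit generators, and all contain $I$. We also prove a rigidity theorem for arbitrary polynomial relations, which is sharp for QCD. We show to all orders that closure of the coproduct on Green's functions forces the Slavnov–Taylor identities. Finally, we give a necessary and sufficient condition for the counterterms to satisfy them.

## 1. Known results and what is new

Let $H$ be the Hopf algebra of Feynman graphs [CK]. The main theorem of [S2], following [S1], says that equating the charges $X_v$ of the different vertices defines a Hopf ideal $I$, modulo which the coproduct closes on Green's functions. There are three main extensions.

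* Van Suijlekom [S3] showed that Green's functions graded by vertex numbers generate a Hopf subalgebra, and derived Hopf ideals from the master equation.
* Kreimer and van Suijlekom [KS] allowed vertices of every valence.
* Prinz [P] treated several couplings and super- and non-renormalizable theories, and gave criteria for the counterterm map to vanish on the ideal.

These results show that particular identities are compatible with the coproduct. Less is known in the converse direction. Kreimer [K, §3.3] observed in a two-loop computation that closure of the coproduct gives back the Slavnov–Taylor identities. Foissy [F] proved that, with no identities imposed, the Green's functions of QCD need a grading of rank four to generate a Hopf subalgebra. He conjectured that the minimal rank is the number of vertex types in every theory with enough primitive graphs.

To my knowledge the following results are new.

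* **Theorem A** classifies all Hopf ideals generated by identities $F(\text{couplings},\text{Green's functions})=0$. It produces infinite-dimensional families of non-monomial Hopf ideals, and shows that every nonzero one contains $I$.
* **Theorem B** proves Kreimer's converse to all orders and computes Foissy's minimal rank. It confirms his conjectured value for all connected theories with self-conjugate vertices, with no hypothesis on primitive graphs.
* **Theorem C** shows that a Hopf ideal generated by arbitrary polynomial relations between the loop components of Green's functions contains $I$ or is finitely generated. The bound on the generators is optimal for QCD.
* **Theorem D** replaces the hypothesis $U(I)=0$ on the Feynman rules in [S2] by a necessary and sufficient condition.

We do not treat two-valent vertices, non-propagating sources, or the restriction to divergent graphs that [P] makes in super-renormalizable theories.

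The description of convolution as substitution in the couplings comes from [CK, S3, F]. We also use two classical ideas, the Lie correspondence for unipotent groups and the formal Frobenius theorem, and prove the forms we need.

## 2. Setting and statements

### 2.1 Graphs

Let $K$ be a field of characteristic zero. A *theory* has a finite set of fields with an involution $h\mapsto\bar h$. The orbits form the set $R_E$ of edge types. It also has a nonempty, possibly infinite set $R_V$ of vertex types. A vertex type $v$ is a finite multiset of fields, its legs, of size $|v|\ge3$. Write $v(h)$ and $v(e)$ for the number of legs with field $h$ and with edge type $e$. Put $R=R_V\sqcup R_E$.

We assume throughout that:

* $R_V$ is stable under conjugation $v\mapsto\bar v$;
* the theory is *connected*: the graph on $R$ joining $v$ to $e$ when $v(e)>0$ is connected.

In QED, in QCD and in every theory with unoriented edges, all vertex types are *self-conjugate*, meaning $\bar v=v$.

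A *graph* is a one-particle irreducible (1PI) Feynman graph with at least one loop and with residue in $R$. Self-loops are allowed. A *self-energy graph* is one with residue in $R_E$. The algebra $H$ is the polynomial algebra on graphs, graded by the loop number $L$, with
$$\Delta\Gamma=\Gamma\otimes1+1\otimes\Gamma+\sum_\gamma\gamma\otimes\Gamma/\gamma .$$
Here $\gamma$ runs over the proper nonempty subgraphs that are disjoint unions of graphs. Put $H_+=\ker\epsilon$.

Let $K^{(R)}$ be the vector space with basis $[r]$, $r\in R$. Its dual is $K^R$. Put $y_v=[v]-\frac12\sum_ev(e)[e]$. If $\Gamma$ has residue $r$, has $m_v$ vertices of type $v$ and has $m_e$ internal edges of type $e$, set
$$\alpha(\Gamma)=\sum_vm_v[v]-\sum_em_e[e]-[r]=\sum_v(m_v-\delta_{v,r})\,y_v .$$
The second equality follows by counting half-edges. The vector $\alpha$ is additive under insertion of graphs. Euler's formula gives $2L(\Gamma)=\sum_v(|v|-2)\alpha(\Gamma)_v$, so there are finitely many graphs of each residue and loop number. Let $\Lambda$ be the group generated by all $\alpha(\Gamma)$.

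### 2.2 Couplings and identities

The *order* of a graph is its loop number divided by the greatest common divisor of all loop numbers. In QED and QCD it is the loop number.

Fix a *coupling grading*: a surjective homomorphism $\pi:\Lambda\to\mathbb Z^{1+\ell}$ whose first coordinate is the order. The case $\ell=0$ is the loop grading. Any assignment of monomials in finitely many coupling constants to the vertex types, together with the order, defines such a $\pi$.

Take variables $q_0=t,q_1,\dots,q_\ell$, and write $q^\alpha$ for the monomial with exponent $\pi(\alpha)$. Choose $\kappa_j\in\Lambda$ with $q^{\kappa_j}=q_j$. Let $\Sigma\subset K^{(R)}$ be the span of $\ker\pi$.

The Green's functions are
$$G^r=1+\sum_{\operatorname{res}\Gamma=r}c_\Gamma\,q^{\alpha(\Gamma)}\,\Gamma ,$$
where $c_\Gamma\neq0$ is the usual weight $\pm1/\mathrm{Sym}(\Gamma)$, summed over inequivalent labellings of the legs. The sign is $+$ for vertices and $-$ for edges. Let $A\subset H$ be the subalgebra generated by their coefficients. Put
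$$\lambda=(\log G^r)_{r\in R},\qquad G^w=\exp\langle w,\lambda\rangle\quad(w\in K^{(R)}).$$

The one result on Green's functions that we import is the coproduct formula of [S2, §4] (see also [S1, S3]):
$$\Delta G^r=G^r\otimes1+\sum_{\operatorname{res}\Gamma=r}c_\Gamma\,q^{\alpha(\Gamma)}\;G^rG^{\alpha(\Gamma)}\otimes\Gamma.\tag{1}$$

Let $\mathcal O=K(q_1,\dots,q_\ell)[[t]]$, a discrete valuation ring with fraction field $\mathbb F$. For a commutative $K$-algebra $B$ put $\mathcal O_B=(B\otimes K(q_1,\dots,q_\ell))[[t]]$.

An *identity* is an equation $F(\lambda)=0$, where $F$ is a formal power series over $\mathcal O$ in finitely many variables $x_r$. Equivalently, it is a formal equation in finitely many of the $G^r-1$. The *ideal generated by* a family of identities is the smallest ideal $J\subset H$ such that they hold in $\mathcal O_{H/J}$. It is generated by the coefficients of the $F(\lambda)$, taken with respect to the powers of $t$ and a $K$-basis of $K(q_1,\dots,q_\ell)$.

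The **Slavnov–Taylor ideal** $I$ is generated by the identities $G^\sigma=1$, $\sigma\in\Sigma$.

Suppose that $\ell=0$ and all vertex types are self-conjugate. By Lemma 1(b) below, $\Sigma$ is then spanned by the differences of the vectors $y_v/(|v|-2)$. So $I$ is exactly the ideal $\langle X_v-X_{v'}\rangle$ of [S2], where $X_v=G^{y_v/(|v|-2)}$.

### 2.3 The classification

Let $V=\Sigma^\perp\subset K^R$. It is finite-dimensional by Lemma 1(b). For $u,u'\in V_{\mathbb F}=V\otimes\mathbb F$ define
$$D_u=\sum_{j=0}^\ell\langle\kappa_j,u\rangle\,q_j\frac{\partial}{\partial q_j},\qquad[u,u']=D_uu'-D_{u'}u .$$
Then $D_uq^\alpha=\langle\alpha,u\rangle q^\alpha$ and $[D_u,D_{u'}]=D_{[u,u']}$. An $\mathbb F$-subspace $N\subset V_{\mathbb F}$ is *involutive* if $[N,N]\subset N$. By the Leibniz rule it suffices to check this on a spanning set. In particular every line is involutive.

Every subspace $N\subset V_{\mathbb F}$ has an *adapted basis* $(n_i)_{i\in S}$. This means that $S\subset R$ is finite, $n_i\in\mathcal O^R$, and $(n_i)_j=\delta_{ij}$ for $i,j\in S$. Indeed, the coordinate forms generate a finitely generated $\mathcal O$-lattice in $N^*$. By Nakayama's lemma some of them form a basis of this lattice, and we take the dual basis.

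For variables $a=(a_i)_{i\in S}$ put
$$n_a=\sum_i a_in_i,\qquad D_a=\sum_i a_iD_{n_i},\qquad\Psi(a)=\sum_{m\ge1}\frac{D_a^{m-1}n_a}{m!}\in\mathcal O[[a]]^R .$$
Let $J_N$ be the ideal generated by the identities
$$\log G^r=\Psi_r\big((\log G^i)_{i\in S}\big),\qquad r\in R.\tag{2}$$

Finally, let $\mathcal U\subset\mathcal O^R$ consist of the vectors with entries $u_r=\sum_{\operatorname{res}\Gamma=r}b_\Gamma q^{\alpha(\Gamma)}$, for arbitrary $b_\Gamma\in K$.

**Theorem A.**

1. *If $N\subset V_{\mathbb F}$ is involutive, then $J_N$ is a Hopf ideal. It contains $I$ and does not depend on the adapted basis.*
2. *Every nonzero Hopf ideal generated by identities equals $J_N$ for exactly one involutive $N$ that is spanned by $N\cap\mathcal U$. In particular it contains $I$.*
3. *If $R$ is finite, the spanning condition holds automatically when $\ell=0$, and also when $N$ has a basis with entries in $K(q_0,\dots,q_\ell)$.*

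If $N=V_0\otimes\mathbb F$ with $V_0\subset V$, then $\Psi(a)=n_a$. In this case (2) says that $G^w=1$ for all $w\in V_0^\perp$. The Slavnov–Taylor ideal is the single case $N=V_{\mathbb F}$.

Connectedness is needed in part 2. If one adds a decoupled $\varphi^3$ field to QCD, the identity $G^e=1$ for its propagator generates a Hopf ideal that does not contain $I$.

**Corollary A1 (coupling-independent identities).** *Every nonzero Hopf ideal generated by identities with coefficients in $K$ is generated by monomial identities $G^w=1$, $w\in W$, for a subspace $W\supset\Sigma$. Every such $W$ gives a Hopf ideal. If $R$ is finite, no other nonzero subspace $W$ does.*

For example, in loop-graded QCD no nontrivial proper part of the three Slavnov–Taylor identities generates a Hopf ideal.

**Corollary A2 (one coupling).** *Let $\ell=0$, $\kappa=\kappa_0$ and $Q=G^\kappa$. Each of the following systems generates a Hopf ideal, after clearing powers of $t$. Every nonzero Hopf ideal generated by identities is of one of these two forms.*

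* **(a)** *$\sum_rw_r(t)\log G^r=0$ for all $w$ in a $K((t))$-subspace of $K((t))^{(R)}$ that contains $\Sigma$ and $\kappa$.*
* **(b)** *$\log G^w=f_w(tQ)-f_w(t)$ for all $w\in W$. Here $W\subset K^{(R)}$ is a subspace that contains $\Sigma$ but not $\kappa$, and $w\mapsto f_w$ is a linear map $W/\Sigma\to K((t))$.*

For example, in QED one has $\Sigma=0$. So for every Laurent series $f$, the single identity $G^{\rm electron}=\exp\big(f(tQ)-f(t)\big)$ generates a Hopf ideal. The case $f\propto1/t$ has a counterpart in physics, in the group of scheme changes that preserve the NSVZ relation [GKS].

### 2.4 Polynomial relations

The next two theorems allow any polynomial relations between the coefficients of the $G^r$. These need not come from identities between the full series.

**Theorem B.**

1. *Let $J\subset H_+$ be an ideal generated by elements of $A$. Then $\Delta A\subset A\otimes A+J\otimes H+H\otimes J$ if and only if $J\supset I$.*
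2. *Let $R$ be finite, and let $\pi':\Lambda\to\mathbb Z^m$ be any homomorphism with finitely many graphs in each degree. The $\pi'$-homogeneous components of the Green's functions generate a Hopf subalgebra if and only if $\pi'$ is injective. Hence the minimal rank of such a grading is*
$$|R_V|-\operatorname{rank}\big(v(h)-v(\bar h)\big)_{v,h}.$$
*This equals $|R_V|$ when all vertex types are self-conjugate.*

For a graded ideal $J$, let $J^{(k)}$ be the ideal generated by its elements of order at most $k$. If $J$ is a Hopf ideal, so is $J^{(k)}$. When $\ell=0$, write $G^r=1+\sum_{n\ge1} G^r_nt^n$.

**Theorem C.** *Let $R$ be finite and $\ell=0$. There is an integer $c\ge1$, depending only on the theory, with the following property. If $J$ is a Hopf ideal generated by elements of $A$ and $I^{(k)}\not\subset J$, then $J$ is generated by polynomials in the $G^r_n$ with $n<k+c$. In particular, $J$ contains $I$ or is finitely generated.*

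*For QCD one can take $c=2$, and this is optimal for every $k\ge1$.*

The ideal $J$ is not assumed to be graded.

### 2.5 Counterterms

For a character $\phi:H\to B$ put $\lambda_\phi=\phi(\lambda)$. Let $\tau_\phi$ be the continuous $B$-algebra automorphism of $\mathcal O_B$ given by
$$\tau_\phi(q_j)=q_j\exp\langle\kappa_j,\lambda_\phi\rangle .$$
It is well defined because $\lambda_\phi\equiv0 \pmod t$. It acts trivially on each $t^k\mathcal O_B/t^{k+1}\mathcal O_B$. For $\sigma\in\Sigma$ put
$$\Theta^\sigma_\phi=\tau_\phi^{-1}\langle\sigma,\lambda_\phi\rangle .$$
This is the logarithm of the Slavnov–Taylor ratio $\phi(G^\sigma)$, re-expanded in the effective couplings $\tau_\phi(q_j)$.

Let $B=B_{\rm pole}\oplus B_{\rm fin}$ be a vector space decomposition into subalgebras, with $1\in B_{\rm fin}$, as in minimal subtraction. By [CK], every character $U:H\to B$ has a Birkhoff decomposition into characters $U_+=U_-*U$, with $U_-(H_+)\subset B_{\rm pole}$ and $U_+(H)\subset B_{\rm fin}$.

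**Theorem D.** *The counterterm map $U_-$ vanishes on $I$ if and only if every $\Theta_U^\sigma$, $\sigma\in\Sigma$, has its coefficients in $B_{\rm fin}$. In that case $\Theta^\sigma_{U_+}=\Theta^\sigma_U$.*

The hypothesis $U(I)=0$ of [S2] is the special case in which all $\Theta_U^\sigma$ vanish.

## 3. Three lemmas

Call a combination $\sum_v k_vy_v$ *neutral* if $\sum_v k_v\,v(h)=\sum_v k_v\,v(\bar h)$ for every field $h$. Let $\mathcal C\subset\Lambda$ be the monoid generated by the vectors $\alpha(\Gamma)$ of self-energy graphs.

**Lemma 1.**

* **(a)** *$\mathcal C$ generates $\Lambda$ as a group. For finite sets $R'\subset R$ and $Y\subset\Lambda$ there is $\beta\in\Lambda$ such that, for each $r\in R'$, every element of $\beta+Y+\mathcal C$ equals $\alpha(\Gamma)$ for a graph $\Gamma$ of residue $r$.*
* **(b)** *The span of $\Lambda$ is the space of neutral combinations. In particular $\Sigma$ has finite codimension in $K^{(R)}$.*

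*Proof.* Let $v$ have $n\ge3$ legs, indexed by $\mathbb Z/n$. Take vertices $a_i$ of type $v$ and $b_i$ of type $\bar v$, for $i\in\mathbb Z/n$. Join leg $j$ of $a_i$ to the conjugate leg $j$ of $b_{i+j}$ by an edge of *colour* $j$. The underlying graph is $K_{n,n}$.

Deleting $b_0$ leaves the bridgeless graph $K_{n,n-1}$, which has residue $v$.

The edges of colours $j+1$ and $j+2$ form a Hamiltonian cycle. So cutting open an edge of colour $j$ gives a self-energy graph $E_{v,j}$, whose residue is the edge type of leg $j$. It has the following properties.

* It contains a vertex of type $v$, and internal edges of all types that occur at $v$.
* It has a *spare edge*: an internal edge, of the same type as its residue, whose removal leaves it connected and bridgeless. Any other edge of colour $j$ will do.
* $\alpha(E_{v,j})=n(y_v+y_{\bar v})$.

Thus every $r\in R$ is the residue of some graph. Insert graphs $E_{v,j}$ into its edges repeatedly. Since the theory is connected and $R_E$ is finite, we obtain a graph $\Gamma_r$ of residue $r$ with internal edges of every type.

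(a) Inserting a graph $\gamma$ of residue $v$ into $E_{v,j}$ gives a self-energy graph. So $\alpha(\gamma)\in\mathcal C-\mathcal C$, and $\mathcal C$ generates $\Lambda$. Inserting self-energy graphs into $\Gamma_r$ realizes every element of $\alpha(\Gamma_r)+\mathcal C$. Write each of the finitely many vectors $y-\alpha(\Gamma_r)$, with $y\in Y$ and $r\in R'$, as a difference of two elements of $\mathcal C$. Take $\beta$ to be the sum of all the subtracted elements.

(b) Each $\alpha(\Gamma)$ is neutral, because internal edges pair conjugate fields.

Conversely, the neutrality conditions are rational, so it suffices to treat a neutral combination $\sum k_vy_v$ with integer coefficients. After adding vectors $\alpha(E_{v,j})$ and doubling, we may assume that all $k_v$ are even and nonnegative. Take $k_v$ new vertices of each type $v$. Their legs can be grouped into conjugate pairs.

For each pair, insert a graph $E_{v,j}$ of the same edge type along an original edge of $\Gamma_r$. Call the result $\Gamma$. It remains connected and bridgeless when all the spare edges are removed. Now cut each spare edge and join its two halves to the corresponding pair of legs. Each new vertex is attached by at least three edges to a connected bridgeless graph. So the result $\Gamma'$ is 1PI, and $\alpha(\Gamma')-\alpha(\Gamma)=\sum k_vy_v$.

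Finally, the span of the $y_v$ has codimension $|R_E|$. Neutrality imposes finitely many conditions, and $\Sigma$ has codimension $\ell+1$ in the span of $\Lambda$. ∎

The orders of the elements of $\mathcal C$ form a submonoid of $\mathbb N$ with greatest common divisor $1$. They therefore include all large integers.

An *infinitesimal character* is a linear form $H\to K$ that vanishes on $K1+H_+^2$. Its values on graphs can be chosen freely. For an ideal $J\subset H_+$, let $\mathfrak g(J)$ be the space of infinitesimal characters vanishing on $J$. It suffices to test this on generators of $J$. If $J$ is a Hopf ideal, then $\mathfrak g(J)$ is closed under $[\xi,\eta]=\xi*\eta-\eta*\xi$.

**Lemma 2.**

* **(a)** *Let $J\subset H_+$ be an ideal. Suppose that, for every commutative $B$, the characters $H\to B$ vanishing on $J$ are closed under convolution. Then $J$ is a Hopf ideal.*
* **(b)** *If $J,J'$ are Hopf ideals and $\mathfrak g(J)\subset\mathfrak g(J')$, then $J'\subset J$.*

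*Proof.* (a) Apply the hypothesis to the two natural characters $H\to H/J\otimes H/J$. This gives $\Delta J\subset J\otimes H+H\otimes J$. The antipode is the locally finite sum $\sum_n(\epsilon-\mathrm{id})^{*n}$, so it preserves $J$.

(b) By linear duality, $J'\subset J+H_+^2$. So the image $\mathfrak n$ of $J'$ in $\bar H=H/J$ is a Hopf ideal contained in $\bar H_+^2$.

The convolution logarithm of $\mathrm{id}_{\bar H}$ is locally finite and fixes primitive elements. Being the logarithm of a character, it kills $\bar H_+^2$. Hence the space $P$ of primitive elements of $\bar H$ injects into $\bar H/\mathfrak n$.

Suppose $0\ne b\in\mathfrak n$. The last nonzero iterated reduced coproduct of $b$, possibly $b$ itself, lies in some $P^{\otimes m}$. Its image in $(\bar H/\mathfrak n)^{\otimes m}$ is therefore nonzero. This is impossible, since $b$ maps to zero. ∎

For an infinitesimal character $\xi$ put
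$$u(\xi)=\xi(\lambda)=(\xi(G^r))_{r\in R}.$$
The image of the map $u$ is $\mathcal U$. For an identity $F$ we have
$$\xi(F(\lambda))=\langle\nabla F(0),u(\xi)\rangle.\tag{3}$$

Let $\Gamma\ne\Gamma'$ have the same residue $r$, and suppose that $\sigma=\alpha(\Gamma)-\alpha(\Gamma')$ lies in $\ker\pi$. Their *test form* is the infinitesimal character $\eta$ with $\eta(\Gamma)=1/c_\Gamma$, $\eta(\Gamma')=-1/c_{\Gamma'}$, and value zero on all other graphs. It vanishes on $A$. By Lemma 1(a), there is a test form for every $r$ and every nonzero $\sigma\in\ker\pi$. By (1),
$$(\mathrm{id}\otimes\eta)\Delta G^{r'}=\delta_{r,r'}\;q^{\alpha(\Gamma)}\,G^rG^{\alpha(\Gamma')}\,(G^\sigma-1).\tag{4}$$

**Lemma 3.**

* **(a)** *If $\eta$ is a test form as above, then $u([\xi,\eta])=q^{\alpha(\Gamma)}\langle\sigma,u(\xi)\rangle\,[r]$ for every infinitesimal character $\xi$.*
* **(b)** *If $u(\xi),u(\xi')\in V_{\mathbb F}$, then $u([\xi,\xi'])=[u(\xi),u(\xi')]$.*
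* **(c)** *If $\phi,\psi:H\to B$ are characters and $\phi(I)=0$, then*
$$\lambda_{\phi*\psi}=\lambda_\phi+\tau_\phi\lambda_\psi,\qquad\tau_{\phi*\psi}=\tau_\phi\tau_\psi .$$
*If only $\phi(I^{(k-1)})=0$, both formulas hold modulo $t^{k+1}$.*

*Proof.* (a) Applying $\xi$ to (4) computes $(\xi*\eta)(G^{r'})$. Also $(\eta*\xi)(G^{r'})=0$, because the left factors in (1) have coefficients in $A$.

(b) By (1),
$$(\xi*\xi')(G^r)=\sum_{\operatorname{res}\Gamma=r}c_\Gamma q^{\alpha(\Gamma)}\xi'(\Gamma)\big(u_r(\xi)+\langle\alpha(\Gamma),u(\xi)\rangle\big)=u_r(\xi)u_r(\xi')+D_{u(\xi)}u_r(\xi').$$
Now antisymmetrize.

(c) Each $\alpha\in\Lambda$ is congruent to $\sum_j\pi_j(\alpha)\kappa_j$ modulo $\ker\pi$. So $\phi(I)=0$ gives $q^\alpha\phi(G^\alpha)=\tau_\phi(q^\alpha)$. Then (1) gives
$$(\phi*\psi)(G^r)=\phi(G^r)\,\tau_\phi(\psi(G^r)).$$
Taking logarithms gives the first formula. The second follows by evaluating on the $q_j$.

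Under the weaker hypothesis, $q^\alpha\phi(G^\alpha)=\tau_\phi(q^\alpha)(1+O(t^k))$. Every $q^{\alpha(\Gamma)}$ is divisible by $t$, so the same computation holds modulo $t^{k+1}$. ∎

## 4. Proof of Theorem A and its corollaries

**Part 1.** The bracket $[n_i,n_j]$ lies in $N$, and its coordinates in $S$ vanish. Hence it is zero.

Extend $D_{n_i}$ to a derivation of $\mathcal O[x_r:r\in R]$ by $D_{n_i}x=n_i$. These derivations commute, both on $\mathcal O$ and on the $x_r$. For a second set of variables $b=(b_i)_{i\in S}$ we therefore have $e^{D_{a+b}}=e^{D_a}e^{D_b}$. Since $e^{D_a}x=x+\Psi(a)$, this gives
$$\Psi(a+b)=\Psi(a)+e^{D_a}\Psi(b).\tag{5}$$

We also have
$$e^{D_a}q_j=q_j\exp\langle\kappa_j,\Psi(a)\rangle.\tag{6}$$
Indeed, replace $a$ by $za$ for a scalar variable $z$. Both sides then solve $df/dz=\langle\kappa_j,e^{zD_a}n_a\rangle f$ with $f(0)=q_j$.

By construction $\Psi(0)=0$, $\Psi_i(a)=a_i$ for $i\in S$, and $\langle\sigma,\Psi(a)\rangle=0$ for $\sigma\in\Sigma$. In particular $I\subset J_N\subset H_+$.

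Let $\phi,\psi:H\to B$ be characters vanishing on $J_N$. Then $\lambda_\phi=\Psi(a_\phi)$ and $\lambda_\psi=\Psi(a_\psi)$, with $a_\phi,a_\psi\in(t\mathcal O_B)^S$. By (6), the continuous homomorphism $e^{D_a}:\mathcal O\to\mathcal O[[a]]$ followed by $a\mapsto a_\phi$ is the restriction of $\tau_\phi$.

Substitute $a=a_\phi$ and $b=\tau_\phi a_\psi$ in (5). By Lemma 3(c),
$$\Psi(a_\phi+\tau_\phi a_\psi)=\lambda_\phi+\tau_\phi\lambda_\psi=\lambda_{\phi*\psi}.$$
The coordinates in $S$ of this vector are $a_\phi+\tau_\phi a_\psi$. So $\phi*\psi$ satisfies (2), and $J_N$ is a Hopf ideal by Lemma 2(a).

The linearization of (2) is $u=\sum_{i\in S}u_in_i$. Hence (3) gives
$$\mathfrak g(J_N)=\{\xi:u(\xi)\in N\}.\tag{7}$$
By Lemma 2(b), $J_N$ does not depend on the adapted basis.

**Part 2.** Let $J\ne0$ be a Hopf ideal generated by a family of identities $F$. By (3), $\mathfrak g(J)=u^{-1}(M)$, where
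$$M=\{u\in\mathcal U:\langle\nabla F(0),u\rangle=0\text{ for all }F\}.$$
In particular $\mathfrak g(J)$ contains all test forms. Since $J\neq0$, Lemma 2(b) gives $\mathfrak g(J)\ne\mathfrak g(0)$. So some gradient $w=\nabla F(0)$ has a nonzero coordinate $w_r$.

Let $\xi\in\mathfrak g(J)$ and $0\neq\sigma\in\ker\pi$. Choose a test form $\eta$ for $r$ and $\sigma$. Then $[\xi,\eta]\in\mathfrak g(J)$, so Lemma 3(a) gives
$$w_r\,q^{\alpha(\Gamma)}\langle\sigma,u(\xi)\rangle=0 .$$
As $\mathcal O$ is a domain, $\langle\sigma,u(\xi)\rangle=0$. Thus $M\subset V_{\mathbb F}$.

By Lemma 3(b), $M$ is closed under the bracket. So its $\mathbb F$-span $N$ is involutive. The gradients annihilate $N$, so $N\cap\mathcal U=M$. Now (7) gives $\mathfrak g(J)=\mathfrak g(J_N)$, and Lemma 2(b) gives $J=J_N$. Uniqueness holds because (7) recovers $N\cap\mathcal U$ from $J_N$.

**Part 3.** Let $R$ be finite. If $\ell=0$, Lemma 1(a) shows that every residue occurs in all large orders. So $\mathcal U\supset t^mK[[t]]^R$ for some $m$, and every vector of $N$ has a nonzero scalar multiple in $\mathcal U$.

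In the second case, clear denominators so that a basis vector $u$ has polynomial entries. Lift their exponents to a finite set $Y\subset\Lambda$. Lemma 1(a) then gives $q^\beta u\in\mathcal U$. ∎

**Proof of Corollary A1.** For $W\supset\Sigma$, the space $W^\perp\otimes\mathbb F$ is involutive, since constant vectors commute. Its ideal is generated by the identities $G^w=1$, $w\in W$.

Conversely, suppose that the identities in Part 2 have coefficients in $K$. Their gradients span a subspace $W_0\subset K^{(R)}$, and $M$ is its annihilator in $\mathcal U$. Since $M\perp\Sigma$, it is also the annihilator of $W=W_0+\Sigma$. By (7) and Lemma 2(b), $J=J_{W^\perp\otimes\mathbb F}$.

If $R$ is finite, the argument of Part 3 shows that $M$ spans $W_0^\perp\otimes\mathbb F$. Then $M\perp\Sigma$ forces $W_0\supset\Sigma$. This proves the last assertion, because the monomial identities of a nonzero subspace generate a nonzero ideal. ∎

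**Proof of Corollary A2.** Both systems include the Slavnov–Taylor identities, so Lemma 3(c) applies to characters satisfying them.

In case (a) such characters have $\tau_\phi=\mathrm{id}$, so $\lambda_{\phi*\psi}=\lambda_\phi+\lambda_\psi$. In case (b) the equations read $\langle w,\lambda_\phi\rangle=\tau_\phi f_w-f_w$, and
$$\langle w,\lambda_{\phi*\psi}\rangle=(\tau_\phi f_w-f_w)+\tau_\phi(\tau_\psi f_w-f_w)=\tau_{\phi*\psi}f_w-f_w .$$
By Lemma 2(a), both systems generate Hopf ideals.

For the converse, by Theorem A and Lemma 2(b), it suffices to show that every involutive $N$ is the solution space of the linearization of (a) or (b). If $N\perp\kappa$, use (a) with the annihilator of $N$.

Otherwise choose $u_0\in N$ with $\langle\kappa,u_0\rangle=1$. Put $N_0=N\cap\kappa^\perp$ and $\theta=t\,d/dt$. For $u\in N_0$ we have $\theta u=[u_0,u]\in N_0$. Applied to an adapted basis of $N_0$, this shows that the basis is constant. So $N_0=V_0\otimes\mathbb F$ with $V_0\subset V$.

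Write $u_0=v_0+\theta f$ with $v_0\in V$ and $f\in V_{\mathbb F}$. Then $\langle\kappa,v_0\rangle=1$. Set $W=(V_0+Kv_0)^\perp$ and $f_w=\langle w,f\rangle$, so that $V_0^\perp=W\oplus K\kappa$.

A vector $u$ lies in $N$ exactly when $u-\langle\kappa,u\rangle u_0\in N_0$. This is equivalent to
$$\langle w,u\rangle=\langle\kappa,u\rangle\,\theta f_w\qquad(w\in W),$$
which is the linearization of (b). ∎

## 5. Proof of Theorem B

**Part 1.** Modulo $I$, the series $G^{\alpha(\Gamma)}$ depends only on $\pi(\alpha(\Gamma))$. So (1) gives the inclusion when $J\supset I$. This is the known direction.

Conversely, assume the inclusion. A test form $\eta$ vanishes on $A$ and on $J$, so $(\mathrm{id}\otimes\eta)\Delta A\subset J$. The series $G^rG^{\alpha(\Gamma')}$ in (4) is invertible. Hence $G^\sigma\equiv1$ modulo $J$ for every $\sigma\in\ker\pi$. Taking logarithms and linear combinations gives $I\subset J$.

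**Part 2.** If $\pi'$ is injective, its homogeneous components are those of an injective coupling grading. For that grading $I=0$, so Part 1 shows that they generate a graded sub-bialgebra. It is connected, hence a Hopf subalgebra.

Suppose instead that $0\ne\sigma\in\ker\pi'$. By Lemma 1(a), $\sigma=\alpha(\Gamma)-\alpha(\Gamma')$ for two graphs with the same residue. Define $\eta$ as for a test form. It kills the algebra generated by the $\pi'$-homogeneous components.

If this algebra were closed under $\Delta$, the computation (4) would give $G^\sigma=1$. Here we omit the variables $q$ and work in the completion of $H$. But the part of $\log G^\sigma$ that is linear in graphs is $\sum_r\sigma_r(G^r-1)$, which is nonzero. This is a contradiction.

The minimal rank is therefore the rank of $\Lambda$, which Lemma 1(b) computes. ∎

## 6. Proof of Theorem C

We may assume $\Sigma\ne0$, since otherwise $I=0$. Choose $c\geq1$ with the following property:

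> For every $r\in R$ and every $n\ge c$, the differences $\alpha(\Gamma)-\alpha(\Gamma')$ of graphs of residue $r$ and order $n$ span $\Sigma$.

Such a $c$ exists by Lemma 1(a), applied with $Y$ consisting of $0$ and a basis of $\ker\pi$. Put $m=k+c-1$.

Let $Z$ be the ideal generated by all $G^r_n$. It is the graded Hopf ideal $J_N$ for $N=0$.

**Step 1: $J\subset Z^{(m)}$.** For $a\in A$, the value $\xi(a)$ is a fixed linear combination of finitely many coefficients of $u(\xi)$. So $\mathfrak g(J)=u^{-1}(M)$ for a $t$-adically closed subspace $M\subset\mathcal U$. In particular $\mathfrak g(J)$ contains all test forms.

Since $I^{(k)}\not\subset J$, Lemma 2(b) gives $\xi\in\mathfrak g(J)\setminus\mathfrak g(I^{(k)})$. For some $\sigma\in\Sigma$, the series $f=\langle\sigma,u(\xi)\rangle$ then has valuation at most $k$.

By Lemma 3(a) and the choice of $c$, we have $t^nf\,[r]\in M$ for all $r$ and all $n\ge c$. As $M$ is closed,
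$$M\supset t^cf\,K[[t]]^R\supset t^{m+1}K[[t]]^R .$$
Thus $\mathfrak g(Z^{(m)})\subset\mathfrak g(J)$, and Lemma 2(b) gives $J\subset Z^{(m)}$.

**Step 2: generators.** Let $A_m$ be the algebra generated by the $G^r_n$ with $n\le m$. By (1), $\Delta A_m\subset A_m\otimes H$.

The nonzero $G^r_n$ are linear combinations of disjoint sets of graphs. For each nonzero $G^r_n$ with $n\le m$, choose one graph $\Gamma$ occurring in it and send $\Gamma$ to $G^r_n/c_\Gamma$. Send all other graphs to zero. This defines an algebra retraction $\rho:H\to A_m$.

Let $\psi:H\to B$ be any character, and put $\phi=\psi\circ\rho$. These two characters agree on $A_m$. Since $\Delta A_m\subset A_m\otimes H$, the character $\phi*\psi^{-1}$ agrees on $A_m$ with $\psi*\psi^{-1}=\epsilon$. So it kills $Z^{(m)}$, and hence $J$.

The characters killing $J$ form a group. Therefore $\psi(J)=0$ if and only if $\psi(\rho(J))=0$. Taking for $\psi$ the quotient maps by $J$ and by $H\rho(J)$ gives $J=H\rho(J)$. So $J$ is generated by elements of $A_m$. As $A_m$ is Noetherian, $J$ is finitely generated.

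**Step 3: $c=2$ for QCD.** Denote the quark–gluon, ghost–gluon, three-gluon and four-gluon vertices by $v_{\rm q},v_{\rm gh},v_3,v_4$. The four one-loop gluon self-energy graphs have
$$\alpha=2y_{v_{\rm q}},\quad2y_{v_{\rm gh}},\quad2y_{v_3},\quad y_{v_4}.$$
The differences of these vectors span $\Sigma$.

Each of the seven residues has a one-loop graph with an internal gluon edge. For $n\ge2$, insert on this edge $n-2$ fixed one-loop self-energy graphs, followed by any one of the four above. This proves the required property with $c=2$.

**Step 4: optimality.** Let $e$ be the quark edge, and put
$$J=Z^{(k-1)}+\langle G^e_1,\,G^e_{k+1}\rangle .$$
The element $G^e_1$ is primitive, and it is a nonzero multiple of the unique one-loop graph of residue $e$.

Consider the reduced coproduct of $G^e_{k+1}$ given by (1). The terms whose left factor has order less than $k$ lie in $Z^{(k-1)}\otimes H$. The remaining terms lie in $H\otimes G^e_1$. So $J$ is a Hopf ideal.

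An infinitesimal character with $u(\xi)=t^k[v_4]$ kills $J$ but not $I^{(k)}$. Hence $I^{(k)}\not\subset J$. An infinitesimal character with $u(\xi)=t^{k+1}[e]$ kills $Z^{(k)}$ but not $J$. Hence $J$ is not generated by polynomials in the $G^r_n$ with $n\le k$. ∎

## 7. Proof of Theorem D

Suppose that $U_-(I^{(k-1)})=0$, which is automatic for $k=1$. Let $\sigma\in\Sigma$. By Lemma 3(c), modulo $t^{k+1}$,
$$\langle\sigma,\lambda_{U_+}\rangle\equiv\langle\sigma,\lambda_{U_-}\rangle+\tau_{U_-}\langle\sigma,\lambda_U\rangle,\qquad\tau_{U_+}\equiv\tau_{U_-}\tau_U .$$
The series $\langle\sigma,\lambda_{U_-}\rangle$ is divisible by $t^k$, so $\tau_{U_+}^{-1}$ fixes it modulo $t^{k+1}$. Applying $\tau_{U_+}^{-1}$ to the first congruence gives
$$\Theta^\sigma_{U_+}\equiv\langle\sigma,\lambda_{U_-}\rangle+\Theta^\sigma_U\pmod{t^{k+1}}.\tag{8}$$
The left side has coefficients in $B_{\rm fin}$. The first term on the right has coefficients in $B_{\rm pole}$.

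If $U_-(I)=0$, then (8) holds for all $k$ and gives $\Theta^\sigma_U=\Theta^\sigma_{U_+}$. So $\Theta^\sigma_U$ has coefficients in $B_{\rm fin}$.

Conversely, suppose that every $\Theta^\sigma_U$ has coefficients in $B_{\rm fin}$. By (8), the coefficients of order $k$ of $\langle\sigma,\lambda_{U_-}\rangle$ lie in $B_{\rm pole}\cap B_{\rm fin}=0$. Thus $U_-(I^{(k)})=0$, and induction on $k$ gives $U_-(I)=0$. ∎
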